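# Bistable pulsating fronts with large period: all dimensions, strong flows, and the optimal rate for the speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Hamel and Zhao proved that one-dimensional bistable equations with a large spatial period $L$ have moving pulsating fronts. We prove this in every dimension and every direction, allowing multistable reactions and mean-zero incompressible flows of any amplitude. The speeds converge, uniformly in the direction, to the effective Hamiltonian of an eikonal equation. For $C^2$ coefficients and a drift slower than the local front speed, in particular without drift, the error is $O(1/L)$. This rate is optimal.

## 1. Introduction

### 1.1 Setting

Let $N\ge1$ and $\mathbb T^N=\mathbb R^N/\mathbb Z^N$. We study

$$u_t+b(x/L)\cdot\nabla u=\operatorname{div}(A(x/L)\nabla u)+f(x/L,u),\qquad x\in\mathbb R^N.\tag{1}$$

The matrix $A\in C^{1,\alpha}(\mathbb T^N)$ is symmetric and positive definite, and $b\in C^{0,\alpha}(\mathbb T^N)$. The functions $f(y,u)$ and $f_u(y,u)$ are continuous on $\mathbb T^N\times\mathbb R$, and $f$ is $\alpha$-Hölder in $y$, uniformly for $u\in[0,1]$. We assume:

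* **(F1)** $f(y,0)=f(y,1)=0$, $f_u(y,0)<0$ and $f_u(y,1)<0$ for all $y$.
* **(F2)** For each $y$ there is a *frozen front* $(\phi(\cdot,y),c(y))$:
$$\phi_{ss}+c(y)\phi_s+f(y,\phi)=0,\quad \phi_s<0,\quad \phi(-\infty,y)=1,\quad\phi(0,y)=\tfrac12,\quad\phi(+\infty,y)=0.$$
* **(F3)** $c(y)>0$ for all $y$, or equivalently $\int_0^1f(y,u)\,du>0$.

The frozen front is unique. It exists whenever $f(y,\cdot)$ has exactly one zero in $(0,1)$, and also for many multistable reactions [FM].

A *pulsating front* in a direction $e\in\mathbb S^{N-1}$ is a classical entire solution $u=U(x\cdot e-\sigma t,x/L)$ with speed $\sigma\ne0$, where $U:\mathbb R\times\mathbb T^N\to(0,1)$ satisfies $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$ uniformly. In this paper, fronts always have nonzero speed.

### 1.2 Previous results

Fronts need not exist for a given period [Xi, Z]. For large periods in **dimension one**, with $f(y,\cdot)$ having exactly one zero $\theta_y$ in $(0,1)$, the following is known.

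* Ding, Hamel and Zhao [DHZ, Theorem 1.5] proved existence when $b=0$, (F3) holds and $f_u(y,\theta_y)>0$. They asked for the limit of the speed.
* Ding, Hamel and Liang [DHL] showed that the limit is the harmonic mean of the local speeds.
* Ding, Liang and Xu [DLX] treat smooth coefficients with drift, without the condition at $\theta_y$. They reduce the front dynamics to a flow on a circle and expand its velocity to first order in $1/L$.

These proofs use one-dimensional tools: phase planes, zero numbers, or a scalar front position.

Less is known in **dimension $N\ge2$**.

* Ducrot [Du] and Giletti and Rossi [GR] obtain possibly stationary waves under abstract hypotheses on the periodic steady states. For large $L$, Ducrot verifies his hypothesis for a two-dimensional cubic equation without drift, and obtains in each direction a moving or a stationary wave.
* With drift, existence is known for small perturbations of homogeneous media [Xi], along shear flows in convex cylinders [BN], and for *small* periods (Ding and Xu [DX]).

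The paper [DX] extends the small-period theory of moving fronts in [DHZ] to all dimensions, with a sharp rate. We do the same for large periods. To our knowledge, neither a general large-period existence theorem nor the limit of the speeds was known for $N\ge2$.

### 1.3 Results

Write $|p|_A=(p\cdot Ap)^{1/2}$ and

$$H_\kappa(y,p)=(c(y)+\kappa)|p|_{A(y)}+b(y)\cdot p,\qquad H=H_0.$$

The *effective Hamiltonian* of a function $G(y,p)$ is defined by the usual inf–max formula (see [CIPP]):

$$\overline G(e)=\inf_{w\in C^1(\mathbb T^N)}\ \max_{y}\,G(y,e+\nabla w(y)).$$

We consider two classes of drifts.

* **(D1)** $|A(y)^{-1/2}b(y)|<c(y)$ for all $y$. This includes $b=0$.
* **(D2)** $b$ is Lipschitz, $\operatorname{div}b=0$, and $f\in C^1$. The size of $b$ is arbitrary.

**Theorem 1 (existence and limit).** *Assume (F1)–(F3) and either (D1) or (D2). For every $m>0$ there is $L^*$ such that, for all $L\ge L^*$ and all $e\in\mathbb S^{N-1}$ with $|\overline H(e)|\ge m$, equation (1) has a pulsating front in direction $e$. Its speed $c_L(e)$ is unique. Its profile is strictly decreasing in the first variable and unique up to shifts in that variable. Moreover,*

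$$\overline H_{-\kappa_L}(e)\le c_L(e)\le\overline H_{\kappa_L}(e),\tag{2}$$

*where $\kappa_L\to0$ is independent of $e$, and $c_L(e)\to\overline H(e)$ uniformly in these directions.*

*Under (D1), or under (D2) with $\int_{\mathbb T^N} b=0$, one has $\inf_{\mathbb S^{N-1}}\overline H>0$. A single $L^*$ then gives fronts with positive speed in all directions.*

**Theorem 2 (rate).** *Assume in addition that $A,b,f$ are $C^2$. Then (2) holds with $\kappa_L=C/L$, and:*

*(a) Under (D1), $\sup_{e}|c_L(e)-\overline H(e)|\le C/L$.*

*(b) Under (D2), the error is at most $C/\log L$, uniformly in the directions of Theorem 1. If $\int b=0$, $e$ is fixed and $b$ is replaced by $\lambda b$, the error is $O(1/L)$ for almost every $\lambda>0$.*

**Theorem 3 (sharpness).** *Let $b=0$.*

*(a) Let $N\ge2$, $A=I$ and $f(y,u)=u(1-u)\big(2u-\frac12-\frac14\sin^2\pi y_2\big)$. Then $\overline H(e_1)=\frac12$, and $c_L(e_1)\le\frac12-\frac{\pi}{2L}$ for large $L$.*

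*(b) If (F1) and (F2) hold and $c$ takes both signs, then for large $L$ there is no pulsating front in any direction.*

Theorem 3(b) extends a one-dimensional result of [DHZ2].

For $N=1$ and $b=0$ we have $\overline H=\big(\int_0^1 dy/(c\sqrt A)\big)^{-1}$. So Theorem 1 contains [DHZ, Theorem 1.5] and the speed limit of [DHL], under weaker hypotheses. For smooth bistable equations on the line, [DLX] is more precise than Theorem 2. Our main contribution is the case $N\ge2$.

In that case, with $b=0$, $\overline H$ is the dual of the stable norm of the Riemannian metric $c^{-2}A^{-1}$. It is even, so $c_L(e)-c_L(-e)=O(1/L)$ for $C^2$ data. By contrast, speeds in general periodic media can be very asymmetric [DG]. Under (D2), $\overline H$ is the effective burning velocity of the G-equation [CNS, XY].

We do not treat directions with $\overline H(e)=0$, and we do not claim that the logarithmic rate in Theorem 2(b) is optimal.

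### 1.4 Method

On finite time intervals, the limit $L\to\infty$ is classically described by an interface with normal velocity $H(y,n)$ [Ga, BSS]. We borrow from that theory the ansatz "frozen front composed with a signed distance", with the vertical shift of [FM]. Two further arguments are needed.

**Balls of fixed radius.** Our barriers are moving balls of radius $r$, measured in periods. Curvature costs $1/(Lr)$ in speed, and freezing the coefficients would cost $r$. This would give only the rate $L^{-1/2}$. We avoid the second loss by letting the centre follow the Hamiltonian $H(z+rp/|p|,p)$, which has exactly the same effective Hamiltonian as $H$. This equality is a case of symplectic invariance in Mather theory [Be], and we prove it directly.

**Exclusion of intermediate states.** A wave that connects $0$ to an intermediate steady state also solves an equation with a strictly smaller reaction. Its speed then violates the lower bound in (2). Hence no stability analysis of intermediate states is needed.

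### 1.5 Notation

Put $\varepsilon=1/L$ and divide $t$ and $x$ by $L$. Speeds are unchanged, and (1) becomes

$$u_t=\mathcal N[u]:=\varepsilon\operatorname{div}(A(y)\nabla u)-b(y)\cdot\nabla u+\varepsilon^{-1}f(y,u).\tag{3}$$

Write $c_{\min}=\min c$. Fix $\delta\in(0,1/4)$ and $\gamma>0$ such that

$$f_u(y,u)\le-\gamma\quad\text{for }u\in[0,2\delta]\cup[1-2\delta,1].\tag{4}$$

Sections 2 and 4 use only (F1) and (F2).

## 2. Frozen fronts

**Lemma 4.**

*(a) The map $y\mapsto(\phi(\cdot,y),c(y))\in C_b^2(\mathbb R)\times\mathbb R$ is continuous. It is $C^j$ if $f$ is $C^j$, for $j=1,2$.*

*(b) There are $K,\mu>0$ with $|\phi-\mathbf 1_{s<0}|+|\phi_s|+|\phi_{ss}|\le Ke^{-\mu|s|}$.*

*(c) Let $0\le\chi\in C_c^\infty((0,1))$, $\chi\not\equiv0$. For small $\tau>0$, the reaction $f-\tau\chi(u)$ satisfies (F1) and (F2). Its frozen speed is less than $c$ everywhere, and tends to $c$ uniformly as $\tau\to0$.*

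*Proof.* This is a standard use of the implicit function theorem. Fix $y_0$, with front $(\phi_0,c_0)$. Let $X^j$ be the space of $C^j$ functions that vanish at $\pm\infty$ together with their derivatives up to order $j$. Consider the map from $X^2\times\mathbb R$ to $X^0\times\mathbb R$

$$(v,c)\mapsto\big(\varphi''+c\varphi'+f(y,\varphi)-\tau\chi(\varphi),\ v(0)\big),\qquad\varphi=\phi_0+v,$$

with parameters $(y,\tau)$ near $(y_0,0)$. Its derivative at the base point is $(v,c')\mapsto(\mathcal Lv+c'\phi_0',v(0))$, where $\mathcal Lv=v''+c_0v'+f_u(y_0,\phi_0)v$.

By (F1), $\mathcal L$ is a compact perturbation of an invertible operator with negative zeroth-order coefficient. So the derivative is Fredholm of index zero. Since $0$ and $1$ are saddles, $\ker\mathcal L=\mathbb R\phi_0'$ and $e^{c_0s}\phi_0'$ decays exponentially. The latter function is orthogonal to the range of $\mathcal L$ but not to $\phi_0'$. As $\phi_0'(0)\ne0$, the derivative is injective, hence invertible.

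The nearby solutions take values in $[0,1]$ by the maximum principle. By [FM, §2] they are decreasing and are the unique fronts. With the compactness of $\mathbb T^N$, this gives (a), and all of (c) except the strict inequality. For that inequality, differentiate in $\tau$ and test with $e^{cs}\phi_s$:

$$\partial_\tau c\int e^{cs}\phi_s^2\,ds=\int e^{cs}\phi_s\,\chi(\phi)\,ds<0.$$

By (a), the limits of $\phi$ at $\pm\infty$ are uniform in $y$. Comparison with exponentials, using (4), bounds $|\phi-\mathbf 1_{s<0}|$. The equation then bounds the derivatives, which gives (b). ∎

## 3. Effective Hamiltonians

All Hamiltonians $G(y,p)$ below are continuous, periodic in $y$ and positively 1-homogeneous in $p$. The map $G\mapsto\overline G$ is monotone and commutes with multiplication by positive constants. Also $|\overline G(e)|\le\max_y|G(y,e)|$, because every $w$ has a critical point.

A *$G$-path* is a Lipschitz curve $z$ such that, for almost every time, $\dot z\cdot p\le G(z,p)$ for all $p$. For fixed $e$, put

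$$M_G(T)=\sup\{e\cdot(z(T)-z(0)):\ z\text{ is a }G\text{-path}\}.$$

For every $G$-path and every $w\in C^1(\mathbb T^N)$,

$$e\cdot(z(T)-z(0))+w(z(T))-w(z(0))\le T\max_yG(y,e+\nabla w).\tag{5}$$

Call $G$ *regular* if it is convex in $p$ and

$$\{v:\ v\cdot p\le G(y,p)\ \ \forall p\}=X(y,\mathcal A),$$

where $\mathcal A$ is a compact control set and $X$ is continuous, periodic and uniformly Lipschitz in $y$. By Filippov's selection lemma, the $G$-paths are then the solutions of $\dot z=X(z,\alpha(t))$ with measurable controls $\alpha$. We use two examples.

* If $b,c$ are Lipschitz and $\kappa>-c_{\min}$, then $H_\kappa$ is regular, with $X=b+(c+\kappa)A^{1/2}\alpha$ and $|\alpha|\le1$.
* If $G$ is convex in $p$ and $C^2$ on $\{p\ne0\}$, take $X=\theta G_p(y,q)+(1-\theta)G_p(y,q')$ with $\theta\in[0,1]$ and $|q|=|q'|=1$. Indeed, the vectors $G_p(y,q)$ form the boundary of the convex set of velocities.

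**Lemma 5.** *If $G$ is regular, then $M_G(T)\ge T\,\overline G(e)$ for all $T>0$, and $M_G(T)/T\to\overline G(e)$ as $T\to\infty$.*

*Proof.* Let $V(t,y)=\sup e\cdot z(t)$, over $G$-paths with $z(0)=y$. By Gronwall's inequality, $V$ is Lipschitz on $[0,T]\times\mathbb R^N$. Also $V-e\cdot y$ is periodic in $y$.

Using a constant control for a short time $h$ gives $V(t+h,y)\ge V(t,z(h))$. Hence $V_t\ge G(y,\nabla V)$ almost everywhere. By Jensen's inequality, $g=T^{-1}\int_0^TV\,dt$ satisfies

$$G(y,\nabla g)\le\frac{V(T,y)-e\cdot y}{T}\le\frac{M_G(T)}T\quad\text{a.e.}$$

Mollifying $g$ and using Jensen's inequality again gives $\overline G(e)\le M_G(T)/T$. The limit follows from (5). ∎

For $r\in\mathbb R$ define

$$G^r(z,p)=G\big(z+rp/|p|,\ p\big),\qquad G^r(z,0)=0.$$

**Lemma 6.** *Let $G=(\hat c+\kappa)|p|_{\hat A}+\hat b\cdot p$, where $\hat A,\hat b,\hat c\in C^2(\mathbb T^N)$, $\hat A$ is positive definite and $\hat c\ge c_{\min}>0$. There is $r_0\in(0,1]$ such that, for $|r|\le r_0$ and $|\kappa|\le c_{\min}/2$, the Hamiltonian $G^r$ is regular and $\overline{G^r}=\overline G$.*

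*Proof.* On $|p|=1$, the Hessian $D_p^2G$ is uniformly positive definite on $p^\perp$, and $D_p^2G^r(z,p)=(D_p^2G)(z+rp,p)+O(|r|)$. By homogeneity, $D_p^2G^r$ annihilates $p$. So for $N\ge2$, $G^r$ is convex when $|r|$ is small. For $N=1$, convexity follows from $G^r(z,1)+G^r(z,-1)>0$. Hence $G$ and $G^r$ are regular, by the second example.

Let $F$ be $G$ or $G^r$. We claim that $M_F(T)$ is the largest value of $e\cdot(z(T)-z(0))$ over solutions of

$$\dot z=F_p(z,p),\qquad\dot p=-F_z(z,p),\qquad p\ne0.\tag{6}$$

Such solutions project to $F$-paths, by convexity and homogeneity.

Conversely, $M_F(T)$ is attained, because the velocity sets are compact, convex and periodic. For an optimal pair $(z,\alpha)$, Pontryagin's principle with free endpoint [Ce] gives an arc $p$ with

$$\dot p=-X_y(z,\alpha)^{\mathsf T}p,\qquad p(T)=e,\qquad p\cdot X(z,\alpha)=F(z,p)\quad\text{a.e.}$$

In particular $p$ never vanishes. The nonnegative function $(y,q)\mapsto F(y,q)-q\cdot X(y,\alpha(t))$ vanishes at $(z(t),p(t))$, so its gradient vanishes there. This gives (6) and proves the claim.

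Now let $(z,p)$ solve (6) for $G^r$, and put $y=z+rp/|p|$. Then

$$\dot p=-G_y(y,p),\qquad\dot z=G_p(y,p)+r\,(D^2|p|)\,G_y(y,p).$$

Hence $\dot y=\dot z+r(D^2|p|)\dot p=G_p(y,p)$, so $(y,p)$ solves (6) for $G$. The computation is reversible, and $|y-z|=|r|$. Therefore $|M_{G^r}(T)-M_G(T)|\le2|r|$, and Lemma 5 finishes the proof. ∎

**Lemma 7.** *Assume (F1)–(F3) and either (D1) or (D2). The following hold, with constants independent of $e$.*

*(a) There are $\kappa_0\in(0,c_{\min})$ and $T_0$ such that any point of $\mathbb T^N$ can be joined to any other by an $H_{-\kappa_0}$-path of duration at most $T_0$.*

*(b) For small $|\kappa|$, the difference $|\overline H_\kappa(e)-\overline H(e)|$ is at most $C|\kappa|$ under (D1), and at most $C/\log(1/|\kappa|)$ under (D2).*

*(c) For each $\kappa>0$ there is $\theta>0$ with $\overline H_{-\kappa}(e)\le\overline H(e)-\theta|\overline H(e)|$.*

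*(d) Under (D1), or under (D2) with $\int b=0$, one has $\inf_e\overline H(e)>0$.*

*Proof.* Under (D1), $H_{-\kappa_0}\ge m_0|p|$ for some $\kappa_0,m_0>0$. Slowly traversed segments are then $H_{-\kappa_0}$-paths, which gives (a). Also $\overline H\ge m_0$, which is (d). Finally $(1-C|\kappa|)H\le H_\kappa\le(1+C|\kappa|)H$, which gives (b).

Assume (D2). Part (a) is the classical recurrence argument. Take $\kappa_0=c_{\min}/2$. Choose $\varrho\in(0,1)$ so that every curve with $|\dot z-b(z)|\le(1+\operatorname{Lip}b)\varrho$ is an $H_{-\kappa_0}$-path. Let $B\subset\mathbb T^N$ be an open ball of diameter $\varrho$. The flow $\Xi_t$ of $b$ preserves volume, so there are $y\in B$ and an integer $1\le n\le1/|B|$ with $\Xi_{2n}(y)\in B$. Any two points of $B$ are joined by a curve $\Xi_t(y)+h(t)$, $0\le t\le2n$, with $h$ affine and $|h|,|\dot h|\le\varrho$. This curve is an $H_{-\kappa_0}$-path. A finite cover by such balls gives (a).

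For (b), let $|\kappa|\le\kappa_0$. By (a), any $H_\kappa$-path can be closed up on the torus in extra time at most $T_0$. Applying (5) to the closed path, and using Lemma 5, we get

$$T\,\overline H_\kappa(e)\le M_{H_\kappa}(T)\le T\,\overline H_\kappa(e)+C.$$

Using the same control for $H_\kappa$ and $H$, Gronwall's inequality gives $|M_{H_\kappa}(T)-M_H(T)|\le|\kappa|\exp(C_1T)$. The choice $T=\log(1/|\kappa|)/(2C_1)$ proves (b).

For (d), if $\int b=0$ then $\int b\cdot(e+\nabla w)=0$. Hence, for some $m_0>0$,

$$\max_yH(y,e+\nabla w)\ge\int c\,|e+\nabla w|_A\ge m_0\int|e+\nabla w|\ge m_0.$$

For (c), in either case, choose $\theta\in(0,1)$ with $\theta|H|\le\kappa|p|_A$. Then $H_{-\kappa}\le(1\pm\theta)H$ for both signs, and (c) follows. ∎

## 4. Spherical barriers

Given $\eta\in(0,1)$, convolve $A,b,c,\phi$ in $y$ with a smooth probability kernel. Choose the kernel so that the results $\hat A,\hat b,\hat c,\hat\phi$ are uniformly within $\eta$ of the originals, using the $C_b^2(\mathbb R)$ norm for $\phi$. If $A,b,f$ are $C^2$, we also allow $\eta=0$, with no convolution. Define $\hat H_\kappa$ from $\hat A,\hat b,\hat c$, and write $\hat H^r_\kappa=(\hat H_\kappa)^r$.

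In this section, constants $K,K_i$ depend only on $A,b,f$. Constants $C,C_i$, and those implicit in $O(\cdot)$, may also depend on the kernel. No constant depends on $\varepsilon$ or $r$.

**Proposition 8.** *There are $K_0,K_1,C_0>0$ with the following property. Let $0<|r|\le1$ and*

$$\omega=\varepsilon/|r|,\qquad\rho=K_0\eta+C_0\omega,\qquad\kappa=K_1\rho.$$

*Suppose $\rho\le\delta$ and $\kappa\le1$. Then*

$$H_{-2\kappa}\le\hat H_{-\kappa},\qquad\hat H_\kappa\le H_{2\kappa}.\tag{7}$$

*Moreover, there is $\psi\in C^2(\mathbb R^N\times\mathbb R^N)$, with $\psi(y+j,z+j)=\psi(y,z)$ for $j\in\mathbb Z^N$, satisfying the following, where $\mathcal N$ acts in $y$.*

*(a) If $r>0$, then $\psi\le1-\rho$, $\psi(z,z)=1-\rho$, $\psi=-\rho$ for $|y-z|\ge2r$, and*

$$\mathcal N[\psi]>\hat H^r_{-\kappa}(z,\nabla_z\psi)\quad\text{wherever }\psi\ge0.$$

*(b) If $r<0$, then $\psi\ge\rho$, $\psi(z,z)=\rho$, $\psi=1+\rho$ for $|y-z|\ge2|r|$, and*

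$$\mathcal N[\psi]<\hat H^r_{\kappa}(z,\nabla_z\psi)\quad\text{wherever }\psi\le1.$$

*Proof.* Since $\omega\le\delta/C_0$, we can make $\omega$ as small as we need by taking $C_0$ large. Note that $\varepsilon\le\omega$.

*Step 1: truncation.* Fix $k_0>0$, independent of the kernel, with $1/|n|_{\hat A}\ge k_0$ for all unit vectors $n$. Put $\ell=k_0/(4\omega)$. Let $\zeta$ be smooth, even and nonincreasing on $[0,\infty)$, with $\zeta=1$ on $[-\frac12,\frac12]$ and $\zeta=0$ outside $(-1,1)$. Set

$$\Phi(s,y)=\mathbf 1_{s<0}+\zeta(s/\ell)\big(\hat\phi(s,y)-\mathbf 1_{s<0}\big).$$

Then $0\le\Phi\le1$, $\Phi_s\le0$, and the derivatives of $\Phi$ up to order two are bounded by $C$. By Lemma 4,

$$|\Phi_s|+|\Phi_{ss}|\le Ke^{-\mu|s|},\qquad|\Phi_{ss}+\hat c\,\Phi_s+f(y,\Phi)|\le K(\eta+\omega).\tag{8}$$

There are also $S,\beta>0$, independent of the kernel, such that for small $\omega$

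$$\Phi\in[0,\delta]\cup[1-\delta,1]\ \text{ if }|s|\ge S,\qquad-\Phi_s\ge\beta\ \text{ if }|s|\le S.\tag{9}$$

*Step 2: the ansatz.* For $y\ne z$ put

$$n=\operatorname{sgn}(r)\frac{y-z}{|y-z|},\qquad d=\operatorname{sgn}(r)|y-z|-r,\qquad k=\frac1{|n|_{\hat A(y)}},\qquad s=\frac{kd}\varepsilon.$$

Then $y=z+(r+d)n$ and $\nabla_yd=n=-\nabla_zd$. Let $W(y,z)=\Phi(s,y)$. Where $|d|>|r|/4$ we have $|s|>\ell$, so $W$ is locally equal to $0$ or $1$. In particular $W$ extends smoothly across $y=z$. Define

$$\psi=W-\operatorname{sgn}(r)\rho.$$

This function has the stated values and periodicity.

*Step 3: the equation for $W$.* In the shell $|d|\le|r|/2$, derivatives of $k$ of order $i\le2$ are $O(|r|^{-i})$, and $D^2d=O(|r|^{-1})$. Also $|d|\le K\varepsilon|s|$ and $\omega|s|\le K$. Therefore

$$\varepsilon\nabla_ys=kn+O(\omega|s|),\qquad\varepsilon\nabla_zs=-kn+O(\omega|s|),\qquad\varepsilon^2D_y^2s=O(\omega).$$

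The chain rule and the decay in (8) give

$$\varepsilon\nabla_yW=\Phi_skn+O(\omega),\qquad\varepsilon^2D_y^2W=\Phi_{ss}k^2\,n\otimes n+O(\omega),$$

$$P:=\varepsilon\nabla_zW=|\Phi_s|kn+O(\omega).$$

Write $\approx$ for equality up to an error $K\eta+C\omega$. Since $k^2\,n\cdot\hat An=1$, (8) yields

$$\varepsilon\mathcal N[W]\approx\Phi_{ss}-k\,(\hat b\cdot n)\Phi_s+f(y,\Phi)\approx|\Phi_s|(\hat c+k\,\hat b\cdot n)=|\Phi_s|\,k\,\hat H(y,n).$$

Because $y=z+rn+dn$, we have $|\hat H(y,n)-\hat H^r(z,n)|\le C|d|\le C\varepsilon|s|$. The function $\hat H^r$ is homogeneous and $C$-Lipschitz in $p$. Hence

$$\big|\varepsilon\mathcal N[W]-\hat H^r(z,P)\big|\le E:=K\eta+C\omega.\tag{10}$$

Outside the shell, both terms on the left vanish.

*Step 4: the shift.* Choose $K_0\ge1$ and $C_0$ so that $E\le\gamma\rho/2$. Let $r>0$, and consider a point where $\psi\ge0$. We have

$$\varepsilon\mathcal N[\psi]=\varepsilon\mathcal N[W]+f(y,W-\rho)-f(y,W).$$

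Outside the shell, or where $|s|\ge S$, (4), (9) and (10) give

$$\varepsilon\mathcal N[\psi]\ge\hat H^r(z,P)+\gamma\rho/2>\hat H^r_{-\kappa}(z,P).$$

Where $|s|\le S$, we have $|P|\ge\beta k_0/2$ for small $\omega$. So, if $K_1$ is large,

$$\varepsilon\mathcal N[\psi]\ge\hat H^r(z,P)-K\rho>\hat H^r_{-\kappa}(z,P).$$

Dividing by $\varepsilon$ proves (a). Part (b) is the same computation with $W+\rho$ and reversed inequalities.

Finally, $|\hat H_{\pm\kappa}-H_{\pm\kappa}|\le K\eta|p|_A$ for $\kappa\le1$, while $\kappa\ge K_1\eta$. This gives (7) if $K_1$ is large. ∎

**Lemma 9.** *Let $\psi$ be as in Proposition 8(a), and let $z$ be an $\hat H^r_{-\kappa}$-path on $[t_0,t_1]$. Let $u:\mathbb R^{1+N}\to[0,1]$ be continuous. Suppose $u$ solves (3) near every point $(t,y)$ with $t\in[t_0,t_1]$, $|y-z(t)|\le2r$ and $u(t,y)<1$. If $u(t,\cdot)>\psi(\cdot,z(t))$ at $t=t_0$, then the same holds for all $t\in[t_0,t_1]$.*

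*Proof.* Suppose not. Since $\psi<0$ for $|y-z|\ge2r$, there is a first contact point $(t_*,y_*)$, with $t_*>t_0$ and $|y_*-z(t_*)|<2r$. There $0\le u=\psi<1$, so $u_t=\mathcal N[u]\ge\mathcal N[\psi]$. For $t_0\le t<t_*$,

$$u(t_*,y_*)-u(t,y_*)\le\psi(y_*,z(t_*))-\psi(y_*,z(t))\le\int_t^{t_*}\hat H^r_{-\kappa}\big(z,\nabla_z\psi(y_*,z)\big)\,dt'.$$

Hence $u_t\le\hat H^r_{-\kappa}(z,\nabla_z\psi)<\mathcal N[\psi]$ at the contact point, a contradiction. ∎

## 5. Speed bounds and steady states

Assume (F1)–(F3). For a given kernel, take $r_0$ from Lemma 6 and apply Proposition 8 with $r=\pm r_0$. Then

$$\kappa=K_1(K_0\eta+C_0\varepsilon/r_0).$$

For $C^2$ data take $\eta=0$, so that $\kappa=C\varepsilon$. In general, let $\eta\to0$ so slowly as $\varepsilon\to0$ that $\kappa\to0$. Put

$$\kappa_L=2\kappa,\qquad\sigma_\pm=\overline H_{\pm\kappa_L}(e),\qquad G_-=\hat H^{r_0}_{-\kappa},\qquad G_+=\hat H^{-r_0}_{\kappa}.$$

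Let $\psi_-$ and $\psi_+$ be the barriers for $r=r_0$ and $r=-r_0$. For all small $\varepsilon$, independently of $e$, Lemma 6 and (7) show that $G_\pm$ are regular and

$$\overline{G_-}(e)\ge\sigma_-,\qquad\overline{G_+}(e)\le\sigma_+.\tag{11}$$

Let $\sigma\ne0$, $\xi(t,y)=y\cdot e-\sigma t$ and $3\le a\le\infty$. An *$a$-wave with speed $\sigma$* is a continuous function $u(t,y)=U(\xi,y)$ such that:

* $U$ is periodic in $y$ and takes values in $[0,1]$;
* $u$ solves (3) in $\{|\xi|<a\}$;
* if $a<\infty$, then $u=1$ for $\xi\le-a$ and $u=0$ for $\xi\ge a$.

Such a function is invariant under the lattice shifts

$$(t,y)\mapsto(t+j\cdot e/\sigma,\ y+j),\qquad j\in\mathbb Z^N.\tag{12}$$

These shifts preserve $\xi$. Modulo these shifts, every set $\{|\xi|\le R\}$ is compact.

**Lemma 10.** *Assume (F1)–(F3), and let $\varepsilon$ be small and $\sigma\neq0$.*

*(a) If $\sigma<\sigma_-$, every $a$-wave with speed $\sigma$ and $a<\infty$ satisfies $\max U(0,\cdot)>\delta$.*

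*(b) If $\sigma>\sigma_+$, there is a finite $a_0=a_0(\varepsilon,e,\sigma)$ with the following property. Every $a$-wave with speed $\sigma$, $a_0\le a\le\infty$ and $U(+\infty,\cdot)=0$ uniformly satisfies $\max U(0,\cdot)<\delta$.*

*Proof.* (a) By (11) and Lemma 5, for large $T$ there is a $G_-$-path with $e\cdot(z(T)-z(0))-\sigma T\ge a+2$. Since $\sigma\neq0$, we can translate it in time so that it starts at a time $t_0$ with $\xi(t_0,z(t_0))=-a-2$. Let $t_1$ be the first time at which $\xi(t_1,z(t_1))=0$.

At time $t_0$ we have $u=1$ on $\{|y-z(t_0)|\le2\}$, so $u(t_0,\cdot)>\psi_-(\cdot,z(t_0))$. For $t\in[t_0,t_1]$, any point with $|y-z(t)|\le2$ and $u<1$ satisfies $-a<\xi\le2<a$. So Lemma 9 applies and gives $U(0,z(t_1))>1-\rho>\delta$.

(b) By (11) there is $w\in C^1(\mathbb T^N)$ with $G_+(z,e+\nabla w(z))\le\sigma$ for all $z$. Put $a_0=3+2\|w\|_\infty$ and

$$g(t,z)=e\cdot z+w(z)-\sigma t,\qquad Z=\{(t,y,z):\ u(t,y)\ge\psi_+(y,z)\}.$$

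Suppose $\max U(0,\cdot)\ge\delta$. Since $\psi_+(z,z)=\rho\le\delta$, the closed set $Z$ contains a point with $y=z$ and $\xi=0$.

On $Z$ we have $|y-z|\le2$, so $|g(t,z)-\xi(t,y)|\le2+\|w\|_\infty$. We also have $u\ge\rho$ on $Z$, so $\xi$ is bounded above there. Both $Z$ and $g$ are invariant under (12) combined with $z\mapsto z+j$. Hence $g$ attains its maximum $g_*$ over $Z$ at some point $(t_*,y_*,z_*)$. At this point $\xi\ge-2-2\|w\|_\infty>-a$ and $u>0$. Thus $u$ solves (3) near $(t_*,y_*)$.

The function $J=u(t,y)-\psi_+(y,z)$ is negative on $\{g>g_*\}$, and $g_t=-\sigma\ne0$. This has two consequences.

First, $J(t_*,\cdot,z_*)\le0$ by continuity, with equality at $y_*$. So $\mathcal N[u]\le\mathcal N[\psi_+]$ at the maximum point.

Second, at that point $\nabla_{t,z}J\cdot h\le0$ whenever $\nabla_{t,z}g\cdot h>0$. Hence $\nabla_{t,z}J=-\lambda\nabla_{t,z}g$ for some $\lambda\ge0$, that is,

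$$u_t=\lambda\sigma,\qquad\nabla_z\psi_+=\lambda(e+\nabla w(z_*)).$$

Proposition 8(b) now gives the contradiction

$$\lambda\sigma=u_t\le\mathcal N[\psi_+]<G_+(z_*,\nabla_z\psi_+)=\lambda\,G_+(z_*,e+\nabla w(z_*))\le\lambda\sigma.\qquad∎$$

**Lemma 11.** *Assume also (D1) or (D2). There is $\delta_1\in(0,1)$ such that, for all small $\varepsilon$, every periodic steady state $0\le q\le1$ of (3) satisfies $q\equiv1$ or $q\le1-\delta_1$.*

*Proof.* Here we use barriers with radius of order $\varepsilon$. Fix $\eta,\omega>0$ so small that the corresponding $\rho,\kappa$ of Proposition 8 satisfy $\rho\le\delta$ and $\kappa\le\min(1,\kappa_0/3)$. Let $\psi$ be the barrier with $r=\varepsilon/\omega$. For small $\varepsilon$, (7) gives

$$\hat H^r_{-\kappa}\ge\hat H_{-\kappa}-Cr|p|\ge H_{-\kappa_0}.$$

For any $z_0$, the nonnegative function $x\mapsto1-q(z_0+\varepsilon x)$ solves a linear uniformly elliptic equation whose coefficients are bounded independently of $\varepsilon$. Harnack's inequality gives $C_H\ge1$, independent of $\varepsilon$, $z_0$ and $q$, with

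$$1-q(y)\le C_H(1-q(z_0))\quad\text{for }|y-z_0|\le2r.$$

Put $\delta_1=\rho/C_H$. If $q(z_0)>1-\delta_1$ for some $z_0$, then $q>\psi(\cdot,z_0)$. By Lemmas 7(a) and 9, $q(z)>1-\rho\ge1-\delta$ for every $z$. At a minimum point of $q$ we have $f(y,q)\le0$, so (4) forces $q\equiv1$. ∎

## 6. Proofs of Theorems 1 and 2

We use bounded-slab approximation and sliding, as in [BN], applied directly to the parabolic equation.

**Lemma 12.** *For $3\le a<\infty$ and $\sigma\ne0$ there is exactly one $a$-wave with speed $\sigma$. Its profile is nonincreasing in $\xi$, and $\max U(0,\cdot)$ is continuous in $\sigma\neq0$.*

*Proof.* Let $\mathcal S_\sigma$ be the set of continuous functions $u:\mathbb R^{1+N}\to[0,1]$ that solve (3) for $|\xi|<a$, equal $1$ for $\xi\le-a$, and equal $0$ for $\xi\ge a$. In the frame $y-\sigma te$, this is a Dirichlet problem in a fixed slab.

Solve this problem from time $-n$ with affine initial data and let $n\to\infty$. Interior and boundary parabolic estimates show that $\mathcal S_\sigma\ne\emptyset$. The same estimates show that $\mathcal S_\sigma$ is uniformly equicontinuous, locally uniformly in $\sigma$, and is closed under locally uniform limits. It is invariant under (12). By the strong maximum principle, its elements satisfy $0<u<1$ for $|\xi|<a$.

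Let $u,v\in\mathcal S_\sigma$. For $0\le h\le2a$ put

$$u^h(t,y)=u(t+h/\sigma,y),\qquad D(h)=\inf_{h-a\le\xi\le a}(u^h-v).$$

The function $D$ is continuous, and $D(2a)=1$.

Suppose $D(h)=0$ for some $h\in(0,2a)$. Apply shifts (12) along a minimizing sequence and pass to the limit. This gives $\tilde u,\tilde v\in\mathcal S_\sigma$ with $\tilde u^h\ge\tilde v$ on $\{h-a\le\xi\le a\}$, with equality somewhere. On $\xi=h-a$ we have $\tilde u^h=1>\tilde v$, and on $\xi=a$ we have $\tilde u^h>0=\tilde v$. So the contact is interior. The strong maximum principle then gives $\tilde u^h=\tilde v$ across the slab at earlier times, contradicting these boundary inequalities.

Thus $D(h)>0$ for $h>0$, and $D(0)\ge0$. Exchanging $u$ and $v$ shows that $\mathcal S_\sigma$ has a single element. It is invariant under (12), so $U(\xi,y)=u((y\cdot e-\xi)/\sigma,y)$ is periodic in $y$. Taking $v=u$ gives monotonicity. Compactness and uniqueness give continuity in $\sigma$. ∎

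### Proof of Theorem 1

*Step 1: choice of $L^*$.* Take $\delta_1$ from Lemma 11. Apply Lemma 4(c) with $\chi$ supported in $(1-\delta_1,1)$. For a fixed small $\tau>0$, the reaction $\tilde f=f-\tau\chi$ satisfies (F1)–(F3). It also satisfies (4), with the same $\delta$ and with $\gamma/2$ in place of $\gamma$. Its frozen speed obeys $\tilde c\le c-2\kappa_1$ for some $\kappa_1>0$.

Let $\tilde\sigma_+$ be the upper threshold of Lemma 10 for $\tilde f$. For small $\varepsilon$ and $|\overline H(e)|\ge m$, Lemma 7(c) gives

$$\tilde\sigma_+\le\overline H_{-\kappa_1}(e)\le\overline H(e)-\theta m.$$

By Lemma 7(b), $\sigma_\pm\to\overline H(e)$ uniformly in $e$. So there is $L^*$ such that, for $L\ge L^*$ and $|\overline H(e)|\ge m$, the preceding lemmas apply and

$$0\notin[\sigma_-,\sigma_+],\qquad\tilde\sigma_+<\sigma_-.\tag{13}$$

Fix such $L$ and $e$.

*Step 2: an entire wave.* For large $n$, the interval $I_n=[\sigma_--\frac1n,\sigma_++\frac1n]$ does not contain $0$. Lemmas 10 and 12 and the intermediate value theorem give $a_n\ge n$ and an $a_n$-wave with speed $\sigma_n\in I_n$ and $\max U_n(0,\cdot)=\delta$.

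By parabolic estimates, a subsequence converges to an $\infty$-wave $u=U(\xi,y)$ with speed $\sigma\in[\sigma_-,\sigma_+]$. Because $\sigma\ne0$, the profiles converge locally uniformly. So $U$ is nonincreasing in $\xi$, and $\max U(0,\cdot)=\delta$.

*Step 3: the limits at infinity.* The solution $u$ is monotone in time. Hence $U(\pm\infty,\cdot)$ are periodic steady states, and the limits are uniform by Dini's theorem.

The state $U(+\infty,\cdot)$ is at most $\delta$. At its maximum point $f\ge0$, so it vanishes by (4).

Suppose $U(-\infty,\cdot)\not\equiv1$. By Lemma 11, $U\le1-\delta_1$. Then $u$ is also an $\infty$-wave for the reaction $\tilde f$. By (13) we have $\sigma>\tilde\sigma_+$, so Lemma 10(b) for $\tilde f$ gives $\max U(0,\cdot)<\delta$. This is a contradiction.

So $u$ connects $1$ to $0$. The strong maximum principle gives $0<U<1$, and $U(\xi-h,y)>U(\xi,y)$ for $h>0$. Thus $u$ is a pulsating front, and its speed satisfies (2).

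*Step 4: uniqueness.* This step is standard (compare [DX, Theorem 1.2]); we include it because our coefficients are less regular. Let $v=V(y\cdot e-\sigma't,y)$ be another front, and suppose $\sigma'\ge\sigma$. The function

$$\bar u(t,y)=U(y\cdot e-\sigma't-h,y)=u\big((\sigma't+h)/\sigma,\,y\big)$$

satisfies $\bar u_t-\mathcal N[\bar u]=(\sigma-\sigma')U_\xi\ge0$.

Choose $R$ so that $V\ge1-\delta$ for $\xi\le-R$ and $V\le\delta$ for $\xi\ge R$. Let $h$ be the least number such that $U(\xi-h,y)\ge V(\xi,y)$ on $[-R,R]\times\mathbb T^N$. The two profiles touch in this set.

If $V-U(\cdot-h,\cdot)$ were positive somewhere, it would have a positive maximum at a point with $|\xi|>R$. By the choice of $R$ and the monotonicity of $U$, the two values there lie both in $[0,\delta]$ or both in $[1-\delta,1]$. At that point (4) gives

$$0=(v-\bar u)_t\le\varepsilon^{-1}\big(f(y,v)-f(y,\bar u)\big)<0,$$

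which is impossible.

So $\bar u\ge v$ everywhere, with a contact point. The strong maximum principle and invariance under lattice shifts give $\bar u\equiv v$. Since $U_\xi\not\equiv0$, it follows that $\sigma'=\sigma$. If $\sigma'\le\sigma$, argue in the same way with the greatest $h$ for which $U(\xi-h,y)\le V(\xi,y)$ on $[-R,R]\times\mathbb T^N$.

The convergence of the speeds follows from (2) and Lemma 7(b). The last assertion of the theorem is Lemma 7(d). ∎

### Proof of Theorem 2

For $C^2$ data, Section 5 gives $\kappa_L=C/L$. Both uniform rates then follow from (2) and Lemma 7(b).

For the last claim, let $h(\nu)$ be the effective Hamiltonian of $\nu c|p|_A+b\cdot p$, evaluated at $e$. With drift $\lambda b$, the limit speed is $\lambda h(1/\lambda)$, and (2) gives

$$\lambda\,h\Big(\frac{1-\kappa_L/c_{\min}}\lambda\Big)\le c_L(e)\le\lambda\,h\Big(\frac{1+\kappa_L/c_{\min}}\lambda\Big).$$

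The function $h$ is nondecreasing, so it is differentiable at $1/\lambda$ for almost every $\lambda>0$. For such $\lambda$ the error is $O(1/L)$. ∎

## 7. Proof of Theorem 3

**(a)** Write $f=u(1-u)(2u-1+c(y_2))$, with $c(y_2)=\frac12-\frac14\sin^2\pi y_2$. Direct substitution shows that $\phi=(1+e^s)^{-1}$ is the frozen front, with speed $c(y_2)$. Taking $w=0$ gives $\overline H(e_1)\le\frac12$. The path $z(t)=te_1/2$ in (5) gives the reverse inequality.

By the uniqueness in Lemma 12, the slab profiles for $e=e_1$ do not depend on $y_i$ for $i\ne2$. The same holds for their limit. In the original variables the front is therefore $V(\xi,x_2)$, with $\xi=x_1-\sigma t$ and $\sigma=c_L(e_1)>0$, and

$$\Delta V+\sigma V_\xi+f=0\quad\text{on }\mathbb R\times(\mathbb R/L\mathbb Z).$$

Since $f\le0$ for small $V$, the maximum principle gives $V\le Ce^{-\sigma\xi}$. By elliptic estimates, $V$ and its first two derivatives are bounded by $C\min(1,e^{-\sigma\xi})$. This justifies the integrations by parts below.

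We use the exponentially weighted energy and the Modica–Mortola inequality, in the spirit of [CMN]. Put $Q(u)=\int_0^uv(1-v)\,dv$, so that $\int_0^uf=-\frac12u^2(1-u)^2+cQ(u)$. Multiplying the equation by $e^{\sigma\xi}V_\xi$ and integrating gives

$$\int e^{\sigma\xi}c\,Q(V)=\frac12\int e^{\sigma\xi}\big(|\nabla V|^2+V^2(1-V)^2\big)\ge\int e^{\sigma\xi}|\nabla Q(V)|.$$

With $y_2=x_2/L$, set $\nu_2=\frac14\sin2\pi y_2$ and $\nu_1=1-\nu_2^2$. Then $|\nu|\le1$, so the last integral is at least

$$-\int e^{\sigma\xi}\,\nu\cdot\nabla Q(V)=\int e^{\sigma\xi}Q(V)\Big(\sigma\nu_1+\frac{\nu_2'}L\Big).$$

Hence $\sigma\nu_1+\nu_2'/L\le c$ at some $y_2$.

Put $Y=\sin^2\pi y_2$. Then $\nu_1\ge1-Y/4$ and $\nu_2'=\frac\pi2(1-2Y)$. If $L\ge8\pi$ and $\sigma>\frac12-\frac\pi{2L}$, then for every $y_2$

$$\sigma\nu_1+\frac{\nu_2'}L>\frac12-\frac Y8-\frac{\pi Y}L\ge\frac12-\frac Y4=c.$$

This contradiction proves (a).

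**(b)** Let $c(y_0)>0$. Choose $\eta$ and $r>0$ small, and then $\varepsilon$ small, so that Proposition 8 applies and $\hat c>\kappa$ on the closed ball of radius $r$ about $y_0$. Since $b=0$, we have $\hat H^r_{-\kappa}(y_0,\cdot)\ge0$. So the constant curve $z\equiv y_0$ is an $\hat H^r_{-\kappa}$-path.

A front with negative speed tends locally uniformly to $1$ as $t\to-\infty$. By Lemma 9, it then satisfies $u(t,y_0)>1-\rho$ for all $t$. This is impossible, because it tends to $0$ as $t\to+\infty$.

If $u$ is a front with positive speed, then $1-u$ is a front in direction $-e$ with negative speed, for the reaction $-f(y,1-u)$. The frozen speed of this reaction is $-c$, which is positive somewhere. The previous argument excludes this case too. ∎

## References

[Be] P. Bernard, Symplectic aspects of Mather theory, *Duke Math. J.* 136 (2007).

[BN] H. Berestycki, L. Nirenberg, Travelling fronts in cylinders, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 9 (1992).

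[BSS] G. Barles, H. M. Soner, P. E. Souganidis, Front propagation and phase field theory, *SIAM J. Control Optim.* 31 (1993).

[Ce] L. Cesari, *Optimization—Theory and Applications*, Springer, 1983.

[CIPP] G. Contreras, R. Iturriaga, G. P. Paternain, M. Paternain, Lagrangian graphs, minimizing measures and Mañé's critical values, *Geom. Funct. Anal.* 8 (1998).

[CMN] A. Cesaroni, C. B. Muratov, M. Novaga, Front propagation in geometric and phase field models of stratified media, arXiv:1310.2673.

[CNS] P. Cardaliaguet, J. Nolen, P. E. Souganidis, Homogenization and enhancement for the G-equation, *Arch. Ration. Mech. Anal.* 199 (2011).

[DG] W. Ding, T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, arXiv:2006.05118.

[DHL] W. Ding, F. Hamel, X. Liang, Bistable pulsating fronts in slowly oscillating one-dimensional environments, arXiv:2204.09301.

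[DHZ] W. Ding, F. Hamel, X.-Q. Zhao, Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat, *Indiana Univ. Math. J.* 66 (2017); arXiv:1408.0723.

[DHZ2] W. Ding, F. Hamel, X.-Q. Zhao, Transition fronts for periodic bistable reaction-diffusion equations, *Calc. Var. Partial Differential Equations* 54 (2015).

[DLX] W. Ding, X. Liang, L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.

[Du] A. Ducrot, A multi-dimensional bistable nonlinear diffusion equation in a periodic medium, *Math. Ann.* 366 (2016).

[DX] W. Ding, L. Xu, Bistable pulsating waves with periodic advection: homogenization and sharp speed asymptotics, arXiv:2609.39444.

[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

[Ga] J. Gärtner, Bistable reaction-diffusion equations and excitable media, *Math. Nachr.* 112 (1983).

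[GR] T. Giletti, L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, arXiv:1901.07256.

[Xi] J. X. Xin, Existence and nonexistence of traveling waves and reaction-diffusion front propagation in periodic media, *J. Stat. Phys.* 73 (1993).

[XY] J. Xin, Y. Yu, Periodic homogenization of the inviscid G-equation for incompressible flows, *Commun. Math. Sci.* 8 (2010).

[Z] A. Zlatoš, Existence and non-existence of transition fronts for bistable and ignition reactions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 34 (2017).
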